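\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cL}{\mathcal L}

\begin{document}
\title[Equicontinuous Delone sets via one test function]
{Periodicity of equicontinuous Delone sets via one test function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kellendonk and Lenz proved that, for a Delone set of finite local complexity
in a compactly generated locally compact abelian group, three properties
coincide: equicontinuity of the hull, strong almost periodicity of the Dirac
comb, and complete periodicity. We give a short, self-contained proof in the
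same generality. It rests on one test function, whose convolution with the
Dirac comb equals the indicator function of the set wherever the argument
evaluates it. Examples show that finite local complexity and compact
generation are both needed.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
Many notions of long range order for point sets are forms of almost
periodicity (see \cite{MRS} for a recent overview), and one would like to know
which of them leave room for anything other than crystals. Lagarias raised this
question for Delone sets with a strongly almost periodic Dirac comb
\cite[Problem 4.4]{Lag}. In Euclidean space it was settled by Favorov and
Kolbasina \cite{FK2} and Favorov \cite{Fav}: such a set need not be
crystalline, but it must be if it has finite local complexity. Kellendonk and
Lenz \cite{KL} treated the question dynamically and in a much larger class of
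groups. Their results are as follows.

\begin{itemize}
\item The hull of a Delone set is equicontinuous exactly when its Dirac comb is
strongly almost periodic (Theorem \ref{thm-equi} below).
\item If the set has finite local complexity and the group is compactly
generated, this happens exactly when the set is completely periodic
(Theorem \ref{thm-main}). This is their main theorem.
\item Without finite local complexity there are non-periodic examples
(Proposition \ref{prop-noFLC}).
\end{itemize}

The purpose of this note is a simpler proof of the main theorem. We prove the
other two statements as well, and we add an example showing that compact
generation cannot be weakened to $\sigma$-compactness
(Proposition \ref{prop-noCG}).

\smallskip

Let us recall the earlier arguments. The proof in \cite{KL} passes from almost
periodicity to equicontinuity by results of Lenz/Richard \cite{LR} and Ellis. It
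then establishes repetitivity, describes the uniform structure of the
transversal, and adapts an argument of Barge/Olimb \cite{BO} with the help of
the structure theorem $G\cong\R^n\times\Z^m\times H$, $H$ compact.

The shortest earlier proof we know is that of Favorov
\cite[Theorem 2]{Fav}, which deals with almost periodic sets in $\R^n$. It has
four steps. First, a criterion from \cite{FK1} converts almost periodicity of
the comb into $\epsilon$-matchings between the set and its translates. Second,
an almost period is rounded to a difference of two points, with $\epsilon$
chosen below the gaps between short difference vectors. Third, the matching is
shown to be exact by passing from a point to its neighbours, and a midpoint
argument shows that every point is reached. Fourth, $n$ independent periods are
found by working in narrow cones and checking that a determinant does not
vanish.

\smallskip

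Our proof starts from the following observation. Let $\cL$ have finite local
complexity and let $S$ be the finite set of its short difference vectors. Then
there is a test function $\varphi$ such that $f=\delta_\cL*\varphi$ satisfies
$$f=1_\cL\quad\text{on }\cL+S .$$
So $f$ decides without error whether a short step from a point of $\cL$ ends in
$\cL$. It follows that two translates $f(\cdot+x)$, $f(\cdot+y)$ with
$x,y\in\cL$ have uniform distance at least $1$ unless $x-y$ is a period of
$\cL$ (Lemma \ref{lem-main}). If $f$ is almost periodic, its translates form a
totally bounded set. Then $\cL$ consists of finitely many cosets of its group
of periods, which is the theorem.

In this way the first, second and fourth of Favorov's steps disappear. The
idea of the third, that an exact coincidence spreads from a point to its
neighbours, is kept. We owe it to \cite{Fav}, and it also underlies the
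argument in \cite{KL}. Here it takes the form of one inclusion of sumsets, as
in the usual proof of the \v{S}varc--Milnor lemma, and needs neither a metric
nor the structure theory of groups. Reading off a Dirac comb with a narrow test
function is a known device when $\cL-\cL$ is uniformly discrete, see
Baake/Moody \cite[Proposition 8]{BM} and Strungaru \cite{Str}. What we add is
that the reading is only needed on $\cL+S$, where finite local complexity is
enough to make it exact.

\smallskip

Apart from basic general topology (compact uniform spaces, Urysohn's lemma and
the theorems of Tychonoff and Arzel\`a--Ascoli, see \cite{Kel}), everything we
use is proved below.

\section{Preliminaries on Delone sets and almost periodic functions}
\label{Prelim}
This section fixes the terminology, which agrees with that of \cite{KL}, and
recalls Bochner's description of almost periodicity.

\bigskip

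Throughout, $G$ is a locally compact abelian Hausdorff group. A set
$A\subset G$ is \emph{relatively dense} if $A+K=G$ for some compact $K$, and
\emph{locally finite} if it meets every compact set in a finite set. It is
\emph{uniformly discrete} if the sets $x+U$, $x\in A$, are pairwise disjoint
for some neighbourhood $U$ of $0$. In that case the number of its points in the
translates of a given compact set is bounded. A \emph{Delone set} is a set
which is uniformly discrete and relatively dense.

A Delone set $\cL$ has \emph{finite local complexity} if, for each compact $C$,
there are only finitely many sets $(\cL-x)\cap C$ with $x\in\cL$. These sets
are finite and their union is $(\cL-\cL)\cap C$. Thus finite local complexity
means that $\cL-\cL$ is locally finite. We call $\cL$ \emph{completely
periodic}, or \emph{crystalline}, if its group of periods
$$P:=\{t\in G:\cL+t=\cL\}$$
is relatively dense.

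The \emph{Dirac comb} of $\cL$ is the measure
$\delta_\cL=\sum_{x\in\cL}\delta_x$. For $\varphi$ in the space $C_c(G)$ of
continuous functions with compact support we put
$$f_\varphi(s):=(\delta_\cL*\varphi)(s)=\sum_{x\in\cL}\varphi(s-x).$$
Since $\varphi$ is uniformly continuous and the number of non-zero terms is
bounded, $f_\varphi$ is bounded and uniformly continuous. We write
$T_tf:=f(\cdot+t)$ and denote the supremum norm by $\|\cdot\|$. Note that
$\|T_tf-T_uf\|=\|T_{t-u}f-f\|$.

\begin{definition}
A bounded uniformly continuous function $f$ on $G$ is \emph{almost periodic} if
$E_\epsilon:=\{t\in G:\|T_tf-f\|\le\epsilon\}$ is relatively dense for every
$\epsilon>0$. The measure $\delta_\cL$ is \emph{strongly almost periodic} if
$f_\varphi$ is almost periodic for every $\varphi\in C_c(G)$.
\end{definition}

\begin{lemma}[Bochner]\label{lem-Bochner}
A bounded uniformly continuous function $f$ is almost periodic if and only if
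$\{T_tf:t\in G\}$ is totally bounded in the supremum norm.
\end{lemma}
\begin{proof}
If $G=E_\epsilon+C$ with $C$ compact, every translate of $f$ is within
$\epsilon$ of the set $\{T_cf:c\in C\}$, which is compact by uniform
continuity. Conversely, if every translate is within $\epsilon$ of some $T_yf$
with $y$ in a finite set $F$, then $G=E_\epsilon+F$.
\end{proof}

\section{Equicontinuous hulls and almost periodic Dirac combs}\label{Equi}
Here we identify equicontinuity with strong almost periodicity. This is an
instance of a classical principle of topological dynamics (compare
\cite{Aus}), and it follows directly from the Arzel\`a--Ascoli theorem: for $X$
compact Hausdorff, a bounded subset of $C(X)$ is uniformly equicontinuous if
and only if it is totally bounded.

\bigskip

The \emph{hull} $X=X(\cL)$ of a Delone set $\cL$ is the closure of
$\{\delta_{\cL+t}:t\in G\}$ in the vague topology, that is, the weakest
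topology on Radon measures for which all the functions
$$N_\varphi(\mu):=\int\varphi(-x)\,d\mu(x),\qquad\varphi\in C_c(G),$$
are continuous. It is compact by Tychonoff's theorem (see also
\cite[Theorem 2]{BL}). Hence it has only one compatible uniform structure,
namely the one generated by the $N_\varphi$. The group acts on $X$ by the
translations $\alpha_t$, with $\alpha_t\delta_\cL=\delta_{\cL+t}$. The system
$(X,G)$ is \emph{equicontinuous} if the family $\{\alpha_t\}_{t\in G}$ is
uniformly equicontinuous.

\begin{theorem}\label{thm-equi}
For a Delone set $\cL$ in $G$ the following are equivalent.
\begin{itemize}
\item[(i)] $(X(\cL),G)$ is equicontinuous.
\item[(ii)] $\delta_\cL$ is strongly almost periodic.
\end{itemize}
\end{theorem}
\begin{proof}
As the $N_\varphi$ generate the uniform structure, (i) says that for each
$\varphi$ the functions $N_{\varphi,t}:=N_\varphi\circ\alpha_{-t}$, $t\in G$,
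form a uniformly equicontinuous subset of $C(X)$. We have
$N_{\varphi,t}(\delta_{\cL-s})=f_\varphi(s+t)$, and the measures
$\delta_{\cL-s}$ are dense in $X$. So this subset is bounded and
$$\|N_{\varphi,t}-N_{\varphi,u}\|=\|T_tf_\varphi-T_uf_\varphi\|
\qquad(t,u\in G).$$
By the Arzel\`a--Ascoli theorem, (i) therefore holds if and only if
$\{T_tf_\varphi:t\in G\}$ is totally bounded for each $\varphi$. By
Lemma \ref{lem-Bochner} this is (ii).
\end{proof}

\textbf{Remark.} A further equivalent condition in \cite{KL} is that the
addition of the orbit $\{\delta_{\cL+t}\}\cong G/P$ extends to make $X$ a
compact group. The main theorem does not need this, but it is quickly
recovered. Under (i) the pseudometrics $\|\mu*\varphi-\nu*\varphi\|$ generate
the uniform structure of $X$. They are translation invariant, so subtraction is
uniformly continuous on the orbit and extends to $X$. The action is then by
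rotations through a dense subgroup, and in particular minimal. Conversely, the
rotations of a compact abelian group are equicontinuous.

\section{Complete periodicity in the case of finite local complexity}
\label{Main}
We come to the main theorem. All the work is in the following lemma, which
assumes no almost periodicity. Recall that $G$ is \emph{compactly generated} if
it is generated as a group by a compact subset.

\bigskip

\begin{lemma}\label{lem-main}
Let $G$ be compactly generated and let $\cL\subset G$ be a Delone set of finite
local complexity. Then there is a $\varphi\in C_c(G)$ such that every
$t\in\cL-\cL$ with $\|T_tf_\varphi-f_\varphi\|<1$ is a period of $\cL$.
\end{lemma}
\begin{proof}
Choose a compact set $K=-K$ containing $0$, so large that it generates $G$ and
$\cL+K=G$. Write $3K:=K+K+K$. The set $S:=(\cL-\cL)\cap 3K$ is finite and
contains $0$, so $\cL-\cL+S$ is locally finite. By Urysohn's lemma there is a
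$\varphi\in C_c(G)$ which equals $1$ at $0$ and vanishes at all other points of
$\cL-\cL+S$. For $s\in\cL+S$ and $x\in\cL$, the value $\varphi(s-x)$ is then
$1$ if $x=s$ and $0$ otherwise. Thus $f:=f_\varphi$ satisfies
\begin{equation}\label{eq-indicator}
f=1_\cL\quad\text{on }\cL+S .
\end{equation}

Let $t$ be as in the statement. The set $A:=\{a\in\cL:a+t\in\cL\}$ is not
empty. We claim that
\begin{equation}\label{eq-spread}
\cL\cap(A+3K)\subset A .
\end{equation}
Indeed, let $x\in\cL$ and $a\in A$ with $x-a\in3K$. Then
$x+t=(a+t)+(x-a)$ lies in $\cL+S$. From $f(x)=1$ and $\|T_tf-f\|<1$ we get
$f(x+t)\ne0$, and so $x+t\in\cL$ by \eqref{eq-indicator}.

Every point of $A+K+K$ lies in $x+K$ for some $x\in\cL$, and this $x$ belongs
to $A$ by \eqref{eq-spread}. Hence
$$(A+K)+K\subset A+K .$$
Since $K=-K$ generates $G$, this forces $A+K=G$. Now \eqref{eq-spread} reads
$\cL\subset A$, that is, $\cL+t\subset\cL$. As $-t$ satisfies the same
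hypotheses as $t$, equality holds.
\end{proof}

\begin{theorem}\label{thm-main}
Let $G$ be a compactly generated locally compact abelian group. For a Delone
set $\cL\subset G$ of finite local complexity the following are equivalent.
\begin{itemize}
\item[(i)] $(X(\cL),G)$ is equicontinuous.
\item[(ii)] $\delta_\cL$ is strongly almost periodic.
\item[(iii)] $\cL$ is completely periodic.
\end{itemize}
\end{theorem}
\begin{proof}
(i)$\Leftrightarrow$(ii) is Theorem \ref{thm-equi}, and
(iii)$\Rightarrow$(ii) holds because a period of $\cL$ is a period of every
$f_\varphi$.

(ii)$\Rightarrow$(iii). Let $f=f_\varphi$ with $\varphi$ from
Lemma \ref{lem-main}. By Lemma \ref{lem-Bochner} the set $\{T_xf:x\in\cL\}$ is
totally bounded. So there is a finite $F\subset\cL$ such that for each
$x\in\cL$ some $y\in F$ satisfies $\|T_xf-T_yf\|<1$. Lemma \ref{lem-main} gives
$x-y\in P$. Thus $\cL=P+F$, and $P$ is relatively dense because $\cL$ is.
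\end{proof}

\textbf{Remarks.} (a) The proof of (iii) uses less than (ii). It is enough
that, for the one function $f$ of Lemma \ref{lem-main}, the translates $T_xf$
with $x\in\cL$ can be covered by finitely many sets of diameter less than $1$.

(b) The same proof covers the coloured sets considered in \cite{KL}. Encode
finitely many colours by distinct non-zero complex numbers. This gives a
function $w:G\to\C$ which is non-zero exactly on $\cL$. Replace $\delta_\cL$ by
$\sum_{x\in\cL}w(x)\delta_x$. Section \ref{Equi} is unaffected, and
\eqref{eq-indicator} becomes $f=w$ on $\cL+S$. In Lemma \ref{lem-main}, replace
the bound $1$ by the least distance between two distinct elements of
$w(\cL)\cup\{0\}$. The argument then gives $\cL+t=\cL$ and $w(x+t)=w(x)$ for
$x\in\cL$, so the periods we obtain preserve the colours.

\section{Failure of periodicity without either assumption}\label{Failure}
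Finite local complexity was used to find $\varphi$, and compact generation to
conclude that $A+K=G$. We show that neither can be dispensed with. By
Section \ref{Equi}, both examples below have minimal equicontinuous hulls.

\bigskip

The first example is an almost periodic perturbation of a lattice. Such
examples are well known, see \cite{FK2,KL} and the systematic study
\cite{LLRSS}.

\begin{prop}\label{prop-noFLC}
The set $\cL=\{3n+\sin n:n\in\Z\}$ is a Delone set in $\R$ with strongly almost
periodic Dirac comb and no period other than $0$.
\end{prop}
\begin{proof}
The points $x_n=3n+\sin n$ satisfy $1\le x_{n+1}-x_n\le5$, so $\cL$ is a Delone
set. For $\varphi\in C_c(\R)$ put
$$g_{u,\theta}(s):=\sum_{n\in\Z}\varphi\bigl(s+u-3n-\sin(n+\theta)\bigr).$$
The number of non-zero terms is bounded, so $(u,\theta)\mapsto g_{u,\theta}$ is
continuous for the supremum norm. It is $2\pi$-periodic in $\theta$, and
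$T_{3m+u}f_\varphi=g_{u,m}$ for $m\in\Z$. Hence all translates of $f_\varphi$
lie in the compact image of $[0,3]\times[0,2\pi]$, and $f_\varphi$ is almost
periodic by Lemma \ref{lem-Bochner}.

Translation by a period $t$ is an increasing bijection of $\cL$, so there is an
$m\in\Z$ with $x_n+t=x_{n+m}$ for all $n$. Then $x_{km}=kt$, that is,
$\sin(km)=k(t-3m)$ for all $k\in\Z$. The left side is bounded, whence $t=3m$
and $\sin m=0$. As $\pi$ is irrational, $m=0$ and $t=0$.
\end{proof}

For the second example let $H=\bigoplus_{n\ge1}\Z/2\Z$ be the discrete group of
finitely supported sequences $h=(h_n)$ with $h_n\in\{0,1\}$, and let
$\T=\R/\Z$. The group $G=\T\times H$ is $\sigma$-compact but not compactly
generated. Put
$$a(h):=\sum_{n\ge1}h_n3^{-n}\in[0,\tfrac12),\qquad
\cL:=\{(a(h)+\Z,h):h\in H\}.$$

\begin{prop}\label{prop-noCG}
The set $\cL$ is a Delone set of finite local complexity in $\T\times H$ with
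strongly almost periodic Dirac comb and no period other than $0$.
\end{prop}
\begin{proof}
Each coset of the compact open subgroup $\T\times\{0\}$ contains exactly one
point of $\cL$, so $\cL$ is a Delone set. For $h,k\in H$ we have
\begin{equation}\label{eq-diff}
a(h+k)-a(h)=\sum_{n:\,k_n=1}(-1)^{h_n}3^{-n}.
\end{equation}
For fixed $k$ this takes finitely many values. Every compact subset of $G$ lies
in $\T\times J$ for a finite $J\subset H$, so $\cL-\cL$ is locally finite.

If $\varphi\in C_c(G)$ is supported in $\T\times J$ with $J$ finite, then
$$f_\varphi(s,h)=\sum_{j\in J}\varphi\bigl(s-a(h-j),j\bigr).$$
For $k$ in the finite index subgroup $H_N:=\{k:k_1=\dots=k_N=0\}$, the
difference \eqref{eq-diff} has modulus at most $3^{-N}$. Given $\epsilon>0$,
uniform continuity of $\varphi$ thus yields an $N$ with
$\|T_tf_\varphi-f_\varphi\|\le\epsilon$ for all $t$ in the relatively dense set
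$\{0\}\times H_N$. Hence $\delta_\cL$ is strongly almost periodic.

Finally, let $(s,k)$ be a period, so that $a(h+k)\equiv a(h)+s$ modulo $1$ for
all $h$. The choices $h=0$ and $h=k$ give $s\equiv a(k)$ and $2a(k)\equiv0$.
Since $0\le a(k)<\frac12$, we conclude that $a(k)=0$, and so $(s,k)=0$.
\end{proof}

\end{document}
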